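\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DontPrintSemicolon
\SetKwInput{Maintain}{Maintain}
\SetKwProg{Procedure}{Procedure}{}{}
\SetArgSty{textnormal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Htil}{\widetilde H}
\newcommand{\tail}{\operatorname{t}}
\newcommand{\head}{\operatorname{h}}
\newcommand{\Refill}{\textnormal{\textsc{Refill}}}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1:}}

\title{Fully Dynamic Sparsification of Directed Hypergraphs\\ by Round-Robin Coresets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forster, Goranci and Momeni showed how to maintain a spectral sparsifier of a
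directed hypergraph under insertions and deletions, with size
$O(n^2\eps^{-2}\log^7 m)$ and amortized update time $O(r^2\log^3 m)$.
Here $n$ is the number of vertices, $m$ bounds the number of hyperedges, and $r$
bounds the rank. We give a short proof of this theorem in which the only outside
tools are the Chernoff bound and balanced search trees. It needs no generic
chaining or discretization, no recursive sparsification, and no reduction to the
decremental setting. It also yields better bounds: size
$O(n^2\eps^{-2}\log^3 m)$ and \emph{worst-case} update time $O(r^2\log^2 m)$.
\end{abstract}

\section{Introduction}

A sparsifier replaces a graph by a small reweighted subgraph that has nearly the
same cuts~\cite{BK96} or, more strongly, nearly the same Laplacian quadratic
form~\cite{ST11}. Soma and Yoshida~\cite{SY19} carried the spectral notion over
to hypergraphs. A directed hypergraph on $n$ vertices can have exponentially many
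hyperedges, and yet Oko, Sakaue and Tanigawa~\cite{OST23} proved that
$\widetilde O(n^2/\eps^2)$ of them always suffice. Forster, Goranci and
Momeni~\cite[Theorem~1.1]{FGM26} then showed that a sparsifier of size
$O(n^2\eps^{-2}\log^7 m)$ can be maintained, with high probability, in
$O(r^2\log^3 m)$ amortized time per insertion or deletion.

Their proof has four layers. At the bottom is a sampling lemma
from~\cite{OST23}, which is established by chaining over discretized energies.
This lemma is applied recursively to halve the hypergraph $O(\log m)$ times. The
recursion is then made decremental by passing deletions from each round to the
next. Finally, a rebuilding scheme adds support for insertions.

We replace all four layers by two elementary lemmas, one on sampling and one on a
deterministic data structure. Together they give the following strengthening of
the theorem of~\cite{FGM26}.

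\begin{theorem}\label{th:main}
Let $0<\eps<1$ and let $c\ge1$ be a constant. Suppose that a directed hypergraph
$H$ with $n$ vertices and arbitrary non-negative weights undergoes hyperedge
insertions and deletions, and always has rank at most $r$ and at most $m$
hyperedges. There is a data structure that maintains a reweighted sub-hypergraph
$\Htil$ in $O(r^2\log^2 m)$ worst-case time per update, such that after any given
update, with probability at least $1-m^{-c}$, $\Htil$ is a
$(1\pm\eps)$-spectral hypersparsifier of $H$ of size
$O(n^2\eps^{-2}\log^3 m)$. Each update changes $O(\log m)$ hyperedges of $\Htil$.
\end{theorem}

As in the analysis of~\cite{FGM26}, the updates do not depend on the random
choices of the algorithm. Increasing $c$ and taking a union bound makes the
guarantee hold simultaneously throughout any sequence of $\operatorname{poly}(m)$
updates. The size is within polylogarithmic factors and a factor $1/\eps$ of the
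lower bound $\Omega(n^2/\eps)$ from~\cite{OST23}. The parallel batch-dynamic
extension in~\cite{FGM26} is a separate theorem, which we do not treat.

\subsection{Related Work}

\paragraph{Static Algorithms.}
Khanna, Putterman and Sudan~\cite{KPS24} view a directed hyperedge as a set of
ordered pairs, and thereby reduce directed sparsification to undirected
sparsification on $n^2+1$ vertices. The undirected problem is solved by the
chaining arguments of Lee~\cite{Lee23} and of Jambulapati, Liu and
Sidford~\cite{JLS23}. Liu and Zhang~\cite{LZ26} recently sharpened these
arguments, which gives static directed sparsifiers of size
$O(n^2\eps^{-2}\log n)$. For sums of submodular functions, Bao et
al.~\cite{BCCHZ26} obtain sparsifiers from Bernstein's inequality and one union
bound per scale. Our sampling analysis has a similarly elementary form.

\paragraph{Dynamic Algorithms.}
The recursion and the rebuilding scheme of~\cite{FGM26} follow the work of
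Abraham et al.~\cite{ADKKP16} on graphs. Undirected hypergraphs were treated
in~\cite{GM25,KLP25}. We know of two other routes to a result like that
of~\cite{FGM26}. The first, pointed out in that paper, combines~\cite{KPS24}
with~\cite{KLP25}; it relies on vertex sampling, dynamic spanners and the sampling
theorem of~\cite{JLS23}. The second is due to Liu and Zhang~\cite{LZ26}. They
improve the bottom-layer sampling lemma using Talagrand's generic chaining, keep
the other three layers, and obtain size $O(n^2\eps^{-2}\log^5 m)$.

\subsection{Technical Overview}

We use the \emph{coresets} of~\cite{OST23}. In a $k$-coreset, each ordered pair
$(u,v)$ reserves for itself $k$ heavy hyperedges leading from $u$ to $v$, and no
hyperedge is reserved twice. Rather than sparsifying recursively, we take
coresets $C_0,C_1,\dots$ of $H$ itself, with $k$ doubling each time. A hyperedge
that first appears in $C_i$ is kept with probability $2^{-i}$. Sampling just
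once, and analyzing each probability class by a counting bound, is the classical
plan for cut sparsifiers~\cite{BK96,FHHP11}.

Our first step is to turn energies into cardinalities. By the standard layer-cake
formula, it is enough to preserve the \emph{number} of hyperedges whose energy
exceeds a given threshold. If each pair lists its hyperedges from heavy to light,
then these hyperedges form a union of prefixes of the lists. There are only
polynomially many prefixes, whatever the weights are, so nothing has to be
discretized. A prefix that reaches outside a coreset contains all the hyperedges
reserved by its pair, so few prefixes do so, and a union bound applies. This last
count is the analogue of the bound on critical pairs in~\cite{OST23}.

Our second step is to maintain a coreset directly. Each pair gets $k$ slots, and
\emph{refilling} a slot gives it the heaviest available hyperedge of its pair. We
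refill a slot when its hyperedge is deleted, which is the replacement rule
of~\cite{FGM26}. In addition, every update refills one slot in round-robin order.
A hyperedge that stays available for a whole round has been passed over by every
slot that could take it, and this is exactly the condition for leaving it out of
the coreset. Spreading a rebuild over many updates is an old idea~\cite{Ove83};
here it also takes care of insertions. The coresets do not interact, and they
never look at the random choices.

\section{Preliminaries}

\paragraph{Hypergraphs.}
In a directed hypergraph $H=(V,E,w)$, each hyperedge $e$ has a non-empty tail
$\tail(e)\subseteq V$, a non-empty head $\head(e)\subseteq V$, and a weight
$w_e\ge0$. The rank is the largest value of $|\tail(e)\cup\head(e)|$, and the size
is $|E|$. Throughout, $n=|V|$, and $m\ge2$ is an upper bound on $|E|$. For a
\emph{pair} $p\in V\times V$, let
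\[
E_p=\{e\in E: p\in\tail(e)\times\head(e)\}.
\]
Each hyperedge lies in at least one and at most $r^2$ of these sets. A dynamic
hypergraph starts empty, and any initial hyperedges are loaded by insertions.
Every insertion creates a new hyperedge, and a deletion names its hyperedge by a
pointer.

\paragraph{Spectral Sparsification of Directed Hypergraphs.}
For $x\in\mathbb R^V$ and $p=(u,v)$, write $d_p(x)=(\max\{x_u-x_v,0\})^2$. The
energies of a hyperedge and of $H$ are
\[
Q_e(x)=w_e\max_{p\in\tail(e)\times\head(e)}d_p(x),
\qquad
Q_H(x)=\sum_{e\in E}Q_e(x).
\]
We call $\Htil$ a \emph{$(1\pm\eps)$-spectral hypersparsifier} of $H$ if
$(1-\eps)Q_{\Htil}(x)\le Q_H(x)\le(1+\eps)Q_{\Htil}(x)$ for all $x$. For
$0<\eps<1$, this follows from $|Q_{\Htil}(x)-Q_H(x)|\le\frac\eps2Q_H(x)$, because
$(1-\eps)(1+\frac\eps2)\le1\le(1+\eps)(1-\frac\eps2)$.

\paragraph{Coresets.}
A set $C\subseteq E$ is a \emph{$k$-coreset} if there are pairwise disjoint sets
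$B_p\subseteq E_p$, one for each pair $p$, with the following property:
\begin{equation}\label{eq:coreset}
\text{if $e\in E_p\setminus C$, then $B_p$ consists of $k$ hyperedges, each of
weight at least $w_e$.}
\end{equation}
This is the definition of~\cite{OST23}, without their requirement that $C$ equal
$\bigcup_pB_p$. The extra freedom makes coresets easy to maintain.

\paragraph{Chernoff Bound.}
Let $X$ be a sum of independent $\{0,1\}$-valued random variables, with mean
$\mu$. The Chernoff bound (see, e.g., \cite{MU17}) gives
$\mathbb P[|X-\mu|\ge a]\le2\exp(-a^2/(2\mu+a))$ for every $a>0$. For
$0<\delta\le1$ and $s>0$, the choice $a=\delta\mu+3s/\delta$ satisfies
$2\mu+a\le3a/\delta$, so $a^2/(2\mu+a)\ge\delta a/3\ge s$. Hence
\begin{equation}\label{eq:chernoff}
\mathbb P\bigl[\,|X-\mu|\ge\delta\mu+3s/\delta\,\bigr]\le2\exp(-s).
\end{equation}

\section{Dynamic Spectral Sparsification}

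Section~\ref{sec:static} obtains a sparsifier from a family of coresets, and
Section~\ref{sec:dynamic} maintains both under updates. We fix the parameters
\[
L=\lceil\log_2m\rceil,\qquad
\tau=(c+5)\ln m,\qquad
\delta=\eps/4,\qquad
\lambda=\lceil6L\tau/\delta^2\rceil=O(\eps^{-2}\log^2m).
\]
If $m\le\lambda n^2$, then $\Htil=H$ already satisfies Theorem~\ref{th:main}. We
therefore assume $m>\lambda n^2$. In particular, $m\ge n^2$ and $m\ge3$.

\subsection{The Static Algorithm}\label{sec:static}

Algorithm~\ref{alg:sample} gives each hyperedge a \emph{level}, namely the index
of the first coreset that contains it, and samples it according to that level.
The coresets need not be nested.

\begin{algorithm}[ht]
\KwIn{$H=(V,E,w)$ and sets $C_0,\dots,C_{L-1}\subseteq E$}
\KwOut{a reweighted sub-hypergraph $\Htil$ of $H$}
$C_L\gets E$\;
\ForEach{$e\in E$, independently}{
  $\ell(e)\gets\min\{i: e\in C_i\}$\;
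  With probability $2^{-\ell(e)}$, put $e$ into $\Htil$ with weight $2^{\ell(e)}w_e$\;
}
\caption{Level-Sample$(H,C_0,\dots,C_{L-1})$}
\label{alg:sample}
\end{algorithm}

\begin{lemma}\label{lem:sample}
For $0\le i<L$, let $C_i$ be a fixed $2^i\lambda$-coreset of $H$ with
$|C_i|\le3\cdot2^i\lambda n^2$. With probability at least $1-m^{-c}$,
Algorithm~\ref{alg:sample} produces a $(1\pm\eps)$-spectral hypersparsifier of $H$
of size $O(n^2\eps^{-2}\log^3m)$.
\end{lemma}

\begin{proof}
Let $D_i\subseteq C_i$ be the set of hyperedges of level $i$. Put
$Y_e=2^{\ell(e)}$ if $e$ is kept and $Y_e=0$ otherwise, and write
$Y(A)=\sum_{e\in A}Y_e$. A \emph{prefix} is a set of the form
$\{f\in E_p:w_f\ge w_e\}$, where $p$ is a pair and $e\in E_p$. There are at most
$n^2m\le m^2$ prefixes.

\step{High probability claim}
Fix $1\le i\le L$, $j\ge1$, and a union $U$ of $j$ prefixes. Apply
\eqref{eq:chernoff} with $s=j\tau$ to the number of kept hyperedges in
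$U\cap D_i$, and multiply by $2^i$. Except with probability $2m^{-(c+5)j}$, we get
\begin{equation}\label{eq:good}
\bigl|\,Y(U\cap D_i)-|U\cap D_i|\,\bigr|
\le\delta\,|U\cap D_i|+\frac{3\tau}{\delta}\,2^ij.
\end{equation}
Given $j$, there are at most $m^{2j}$ choices of $U$. So \eqref{eq:good} holds for
all $i$, $j$ and $U$ at once, except with probability
$2L\sum_{j\ge1}m^{-(c+3)j}\le4m^{-(c+2)}$. Assume from now on that it does.

\step{Approximation guarantee}
Fix $x\in\mathbb R^V$ and a threshold $z\ge0$, and let
\[
F=F(z)=\{e\in E:Q_e(x)>z\},\qquad F_p=\{e\in E_p:w_e\,d_p(x)>z\}.
\]
Then $F=\bigcup_pF_p$, and every non-empty $F_p$ is a prefix.

For $1\le i\le L$, let $j_i$ be the number of pairs $p$ for which $F_p$ meets
$D_i$. For such a pair, $F_p$ contains a hyperedge outside $C_{i-1}$. By
\eqref{eq:coreset}, the set $B_p$ of the coreset $C_{i-1}$ then has
$2^{i-1}\lambda$ elements and lies in $F_p$. The sets $B_p$ are disjoint, so
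\begin{equation}\label{eq:count}
j_i\cdot2^{i-1}\lambda\le|F|.
\end{equation}
Moreover, $F\cap D_i=U\cap D_i$, where $U$ is the union of these $j_i$ prefixes.
Levels with $j_i=0$ cause no error, and neither does level $0$, on which $Y_e=1$.
Summing \eqref{eq:good} over the other levels and using \eqref{eq:count} gives
\[
\bigl|\,Y(F)-|F|\,\bigr|
\le\delta|F|+\frac{3\tau}{\delta}\sum_{i=1}^L2^ij_i
\le\delta|F|+\frac{6L\tau}{\delta\lambda}|F|
\le\frac\eps2|F|.
\]
Since $Q_e(x)=\int_0^\infty\mathbf 1[e\in F(z)]\,dz$ for every $e$, we have
\[
Q_H(x)=\int_0^\infty|F(z)|\,dz
\qquad\text{and}\qquad
Q_{\Htil}(x)=\sum_{e\in E}Y_eQ_e(x)=\int_0^\infty Y(F(z))\,dz.
\]
Integrating the error bound over $z$ yields
$|Q_{\Htil}(x)-Q_H(x)|\le\frac\eps2Q_H(x)$, as required.

\step{Size of $\Htil$}
As $|C_L|\le m\le2^L$, the expected size is
$\mu=\sum_{i=0}^L2^{-i}|D_i|\le3(L+1)\lambda n^2$. By \eqref{eq:chernoff}, with
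$1$ in place of $\delta$ and $s=\tau$, the size is at most
$2\mu+3\tau=O(n^2\eps^{-2}\log^3m)$ except with probability $2m^{-(c+5)}$. The two
failure probabilities add up to at most $6m^{-(c+2)}\le m^{-c}$.
\end{proof}

\subsection{The Dynamic Algorithm}\label{sec:dynamic}

\subsubsection{Fully Dynamic Coreset}

To maintain a $k$-coreset, we use $T=kn^2$ \emph{slots}, numbered $0,\dots,T-1$,
of which $k$ belong to each pair. A slot is either empty or holds one hyperedge,
and all slots start empty. A hyperedge of $H$ that is in no slot is \emph{free}.
Algorithm~\ref{alg:coreset} manages the slots.

After update $t$, we call a hyperedge \emph{old} if it has been present and free,
without interruption, since the end of update $t-T$. The coreset $C$ consists of
the hyperedges of $H$ that are not old.

\begin{algorithm}[ht]
\Maintain{the set $C$ of hyperedges of $H$ that are not old}
\Procedure{\Refill$(s)$}{
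  Let $p$ be the pair to which slot $s$ belongs\;
  Empty $s$, so that the hyperedge it held, if any, becomes free\;
  \lIf{$E_p$ contains a free hyperedge}{move a heaviest one into $s$}
}
\Procedure{\textsc{Update} (the $t$-th one)}{
  \lIf{it inserts $e$}{add $e$ to $H$ as a free hyperedge}
  \If{it deletes $e$}{
    Remove $e$ from $H$\;
    \lIf{$e$ was in a slot $s$}{take it out and call $\Refill(s)$}
  }
  $\Refill(t\bmod T)$\;
}
\caption{Round-Robin-Coreset$(k)$}
\label{alg:coreset}
\end{algorithm}

\begin{lemma}\label{lem:coreset}
For $1\le k\le m^2$, Algorithm~\ref{alg:coreset} deterministically maintains a
$k$-coreset $C$ of $H$ with $|C|\le3kn^2$. Each update takes $O(r^2\log m)$
worst-case time and makes $O(1)$ changes to $C$.
\end{lemma}

\begin{proof}
Consider the state after update $t$.

\step{Correctness}
Let $B_p$ be the set of hyperedges in the slots of $p$. These sets are disjoint,
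and $B_p\subseteq E_p$. Suppose that $e\in E_p$ is old, and let $s$ be a slot of
$p$. Every slot was refilled during the last $T$ updates, so $e$ was free during
the most recent call to $\Refill(s)$. That call therefore placed in $s$ a
hyperedge of weight at least $w_e$. This hyperedge is still there, because its
deletion would have caused another call. This holds for all $k$ slots of $p$,
which proves \eqref{eq:coreset}.

\step{Size of $C$}
A hyperedge of $C$ either is in one of the $T$ slots or became free during the
last $T$ updates. An update frees at most two hyperedges: the inserted one, and
the one released by $\Refill(t\bmod T)$. Thus $|C|\le3T$.

\step{Update time}
We keep a balanced search tree with a key $(p,w_e,e)$ for each free hyperedge $e$
and each $p\in\tail(e)\times\head(e)$, ordered lexicographically. It has at most
$n^2m\le m^2$ keys. One search finds a heaviest free hyperedge of $E_p$, and adding
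or removing the keys of one hyperedge costs $O(r^2\log m)$. An update does each of
these $O(1)$ times. Only the occupied slots are stored, in a second search tree,
and each hyperedge records its slot. So no preprocessing is needed.

The free hyperedges of $C$ are also kept in a doubly linked list, in the order in
which they last became free, each with the time at which it did so. A hyperedge
that is deleted or moved into a slot is unlinked. At the end of update $t$, the at
most two entries dating from update $t-T$ become old and are removed from the
front of the list. Apart from these, only the inserted or deleted hyperedge and
the at most two hyperedges chosen by $\Refill$ can enter or leave $C$. Hence $C$
undergoes $O(1)$ changes, and we can report them within the same time bound.
\end{proof}

\subsubsection{Fully Dynamic Spectral Sparsifier}

We now run Algorithm~\ref{alg:sample} on the maintained coresets, tossing the
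coins for each hyperedge only once.

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $0\le i<L$, maintain $C_i$ by a separate copy of Algorithm~\ref{alg:coreset}
with $k=2^i\lambda\le m^2$, and let $C_L=E$. When a hyperedge $e$ is inserted, draw
$L$ fair random bits for it. At all times, $e$ belongs to $\Htil$ exactly when its
first $\ell(e)$ bits are all zero, where $\ell(e)=\min\{i:e\in C_i\}$, and it then
has weight $2^{\ell(e)}w_e$.

\step{Correctness and size of $\Htil$}
Fix a point in the update sequence. The sets $C_i$ are determined by the updates,
so they do not depend on the random bits. Thus $\Htil$ has exactly the
distribution of the output of Algorithm~\ref{alg:sample}. By
Lemma~\ref{lem:coreset}, the sets $C_i$ satisfy the hypotheses of
Lemma~\ref{lem:sample}, which gives the approximation and size guarantees with
probability at least $1-m^{-c}$.

\step{Update time}
Passing an update to the $L$ copies takes $O(Lr^2\log m)$ time. Only $O(L)$
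hyperedges enter or leave one of the sets $C_i$, and no other hyperedge changes its
level. Each hyperedge records which of the sets $C_i$ contain it. So for each
affected hyperedge we can recompute its level, and correct its entry in $\Htil$,
in $O(L+r)$ time. In total, the update takes $O(r^2\log^2m)$ time and changes
$O(\log m)$ hyperedges of $\Htil$.
\end{proof}

\end{document}
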